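\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\GinfG}{\Gamma_\infty\backslash\Gamma}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Quantum limits by truncation]{Quantum Limits of Scattering States by Truncation of Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petridis, Raulf and Risager on the quantum limits of scattering states of the modular surface. It rests on Green's formula and the Riemann--Lebesgue lemma, and needs neither $L$-functions nor microlocal analysis. By a separate argument we recover their result near the critical line without subconvexity bounds.
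\end{abstract}

\maketitle

\section{Introduction}

On a surface with cusps the question of how high energy states distribute their mass makes sense also for states that are not square integrable. Let $\G=\mathrm{PSL}_2(\Z)$, and let $X=\G\backslash\HH$ carry the measure $d\mu=dx\,dy/y^2$. Luo and Sarnak \cite{luosarnak} showed that the Eisenstein series $E(z,1/2+it)$ equidistribute on compact parts of $X$ as $t\to\infty$. Petridis, Raulf and Risager \cite{prr} found that the states attached to the resonances behave differently, and computed their limit. Our purpose is to give an elementary proof of their theorem.

The scattering matrix of $X$ is $\phi(s)=\xi(2-2s)/\xi(2s)$, where $\xi(s)=\pi^{-s/2}\G(s/2)\zeta(s)$. It has a pole at $\rho$ whenever $2\rho$ is a non-trivial zero of $\zeta$. The scattering state at $\rho$ is
\begin{equation}\label{state}
u_\rho(z)=\lim_{s\to\rho}\frac{E(z,s)}{\phi(s)}.
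\end{equation}

\begin{thrm}\label{scattering}
Let $\g_n$ be distinct non-trivial zeros of $\zeta$ with $\Re(\g_n)\to\g_\infty<1$, and put $\rho_n=\g_n/2$. For every relatively compact measurable $A\subset X$,
\begin{equation*}
\int_A\abs{u_{\rho_n}(z)}^2d\mu(z)\to\int_AE(z,2-\g_\infty)\,d\mu(z),\qquad n\to\infty.
\end{equation*}
\end{thrm}

\begin{remark}
At a simple pole \eqref{state} is the quotient of residues used in \cite{prr}. So Theorem \ref{scattering} contains \cite[Theorem 1.1]{prr}. We do not need the zeros to be simple, nor $A$ to be Jordan measurable.
\end{remark}

As in \cite{prr}, we pass through Eisenstein series with complex eigenvalue. Let $s(t)=\sigma_t+it$, where $\sigma_t$ has a finite limit $\sigma_\infty$ as $\abs t\to\infty$. All limits may equally be taken along a sequence of points $s$. There are two regimes, and the results are \cite[Theorems 1.3 and 1.4, Corollary 1.5]{prr}. The first includes the theorem of Luo and Sarnak.

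\begin{thrm}\label{near}
Suppose that $(\sigma_t-1/2)\log t\to0$ as $t\to\infty$. For every compact Jordan measurable $A\subset X$,
\begin{equation*}
\frac1{\log t}\int_A\abs{E(z,s(t))}^2d\mu(z)\to\frac6\pi\,\mu(A).
\end{equation*}
In particular the ratio of the masses of two such sets $A$ and $B$, with $\mu(B)>0$, tends to $\mu(A)/\mu(B)$.
\end{thrm}

Only the second regime is needed for Theorem \ref{scattering}.

\begin{thrm}\label{away}
Suppose that $\sigma_\infty>1/2$. For every bounded measurable function $f$ of compact support on $X$,
\begin{equation*}
\int_Xf(z)\abs{E(z,s(t))}^2d\mu(z)\to\int_Xf(z)E(z,2\sigma_\infty)\,d\mu(z),\qquad\abs t\to\infty.
\end{equation*}
\end{thrm}

\begin{cor}\label{normalized}
If $\sigma_\infty>1/2$ and $A\subset X$ is relatively compact and measurable, then
\begin{equation*}
\int_A\frac{\abs{E(z,s(t))}^2}{E(z,2\sigma_\infty)}\,d\mu(z)\to\mu(A),\qquad\abs t\to\infty.
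\end{equation*}
\end{cor}

The reason for Theorem \ref{away} is that the terms of the series $\sum\Im(\g z)^s$ become orthogonal as $\abs t\to\infty$, while their squared moduli add up to $E(z,2\sigma_t)$. The obstacle is that the series does not converge absolutely for $\Re(s)\le1$, which is the range needed for scattering states. We therefore keep only the terms with $\Im(\g z)>\e$, using a smooth cutoff. The resulting sum fails to be an eigenfunction only because of the terms with $\Im(\g z)\asymp\e$. These form a sum of the same kind, so the same orthogonality controls the error.

\begin{remark}
Two earlier methods give Theorem \ref{away}.
\begin{enumerate}[(i)]
\item In \cite{prr} the test function is decomposed spectrally. Hecke--Maa{\ss} forms lead to products of $L$-functions, and incomplete Eisenstein series lead to a contour integral of zeta functions. Both are then estimated by Stirling's formula and convexity bounds.
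\item Dyatlov \cite{dyatlov} proves a more general theorem, valid in phase space and on any surface with cusp ends. He moves the incoming wave with the Schr\"odinger group, and uses semiclassical elliptic estimates and Egorov's theorem. Bonthonneau \cite{bonthonneau} extends this method to $\sigma_t$ tending slowly to $1/2$.
\end{enumerate}
Our proof is closest to \cite{dyatlov}, where both of its ingredients occur separately. The term-by-term argument is used for $\Re(s)>1$ in \cite[Section 4]{dyatlov}, and for convex co-compact groups by Guillarmou and Naud \cite{guillarmou}. The inequality \eqref{green} below is the resolvent bound of \cite[Proposition 3.1]{dyatlov}. There it is applied with a cutoff high in the cusp, as in Colin de Verdi\`ere's construction of Eisenstein series \cite{deverdiere}. What we add is to lower the cutoff towards $y=0$ and sum over the group. The remainder then becomes small instead of bounded, and nothing has to be propagated.
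\end{remark}

\begin{remark}
Theorem \ref{near} is of an arithmetic nature, and we treat it independently in Section \ref{critical}. The proofs in \cite{luosarnak,prr} use subconvexity for $\zeta$ and for the $L$-functions of Maa{\ss} forms, together with bounds for $1/\zeta$ and $\zeta'/\zeta$ near $\Re(s)=1$. Of these we keep only the last two bounds, which come from Weyl's method. Unfolding against low horocycles and using the decay of the Fourier coefficients of the test function is a device of Holowinsky \cite{holowinsky}. The spectral window of width $1/\log t$, and the dual interval of length $2\log t$, appear in the work of Brooks \cite{brooks}, who relies on subconvexity.
\end{remark}

\section{Proofs}

Let $\G_\infty$ be the stabilizer of $\infty$ in $\G$. If $\g$ has bottom row $(c,d)$ we write $y_\g=\Im(\g z)=y/\abs{cz+d}^2$. The series
\begin{equation*}
E(z,s)=\sum_{\g\in\GinfG}y_\g^s
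\end{equation*}
converges absolutely and locally uniformly for $\Re(s)>1$. It continues meromorphically, and $s=1$ is its only pole in $\Re(s)\ge1/2$. With $\Delta=y^2(\partial_x^2+\partial_y^2)$ we have, see \cite[Chapters 3 and 6]{iwaniec},
\begin{gather}
(\Delta+s(1-s))E(z,s)=0,\label{eigen}\\
E(z,s)=y^s+\phi(s)y^{1-s}+O_s(e^{-y}),\qquad y\to\infty,\label{cusp}\\
E(z,s)=\phi(s)E(z,1-s).\label{functional}
\end{gather}
Formula \eqref{cusp} may be differentiated in $y$. We use it only for fixed $s$. Norms and inner products are those of $L^2(X)$ unless indicated otherwise, and $\mathcal F$ is the standard fundamental domain.

\subsection{Incomplete Eisenstein series}

For a continuous function $h:(0,\infty)\to\R$ that vanishes near $0$ we put
\begin{equation*}
E_h(z,s)=\sum_{\g\in\GinfG}h(y_\g)\,y_\g^s.
\end{equation*}
On a compact subset of $\HH$ only finitely many cosets contribute, and they do not depend on $s$. Since $y_\g\le1/y$ for $\g\notin\G_\infty$, we have $E_h(z,s)=h(y)y^s$ once $y$ is large in terms of $h$.

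\begin{lem}\label{orthogonality}
Let $f$ be bounded and measurable, with compact support in $X$. As $\abs t\to\infty$,
\begin{equation}\label{diagonal}
\int_Xf(z)\abs{E_h(z,s(t))}^2d\mu(z)\to\int_Xf(z)E_{h^2}(z,2\sigma_\infty)\,d\mu(z).
\end{equation}
If $h$ has compact support, then also
\begin{equation}\label{diagonalnorm}
\norm{E_h(\cdot,s(t))}^2\to\int_0^\infty h(y)^2y^{2\sigma_\infty}\frac{dy}{y^2}.
\end{equation}
\end{lem}

\begin{proof}
We integrate over a compact part of $\mathcal F$, on which
\begin{equation*}
\abs{E_h(z,s(t))}^2=\sum_{\g,\g'}h(y_\g)h(y_{\g'})(y_\g y_{\g'})^{\sigma_\infty}\left(\frac{y_\g}{y_{\g'}}\right)^{it}+o(1)
\end{equation*}
uniformly, the sum being finite. The terms with $\g=\g'$ give the right side of \eqref{diagonal}. Distinct cosets have linearly independent bottom rows $(c,d)$ and $(c',d')$. So $(c'z+d')/(cz+d)$ maps $\HH$ conformally onto the upper or the lower half-plane, and
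\begin{equation*}
p+iq=\log\frac{c'z+d'}{cz+d}
\end{equation*}
defines global coordinates on $\HH$, in which $(y_\g/y_{\g'})^{it}=e^{2itp}$. The pair $\g,\g'$ therefore contributes $\iint k(p,q)e^{2itp}\,dp\,dq$, with $k$ integrable and independent of $t$. This tends to zero by the Riemann--Lebesgue lemma.

If $h$ has compact support, then $E_h$ and $E_{h^2}$ vanish outside a compact subset of $X$ independent of $s$. We take $f$ to be its indicator function and unfold the right side of \eqref{diagonal}. This gives \eqref{diagonalnorm}.
\end{proof}

\subsection{Contribution of the tail}

Fix a smooth $\chi:(0,\infty)\to[0,1]$ with $\chi(y)=0$ for $y\le1$ and $\chi(y)=1$ for $y\ge2$.

\begin{lem}\label{tail}
Let $\sigma_\infty>1/2$, $\e>0$ and $h(y)=\chi(y/\e)$. Then
\begin{equation*}
\limsup_{\abs t\to\infty}\norm{E(\cdot,s(t))-E_h(\cdot,s(t))}\le C\e^{\sigma_\infty-1/2},
\end{equation*}
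with $C$ independent of $\e$.
\end{lem}

\begin{proof}
Fix $s=\sigma+it$ with $\sigma>1/2$ and $t\ne0$, and put $v=E(\cdot,s)-E_h(\cdot,s)$. We have
\begin{equation*}
(\Delta+s(1-s))\,(hy^s)=(2syh'+y^2h'')\,y^s.
\end{equation*}
Since $\Delta$ commutes with $\G$, this and \eqref{eigen} give
\begin{equation}\label{defect}
(\Delta+s(1-s))v=-2sE_{yh'}(\cdot,s)-E_{y^2h''}(\cdot,s).
\end{equation}
By \eqref{cusp}, $v=O_s(y^{1-\sigma})$ and $\partial_yv=O_s(y^{-\sigma})$ high in the cusp. Hence $v\in L^2(X)$, and $\Delta v\in L^2(X)$ by \eqref{defect}. In Green's formula on $\mathcal F\cap\{y\le Y\}$ the paired sides cancel, and we are left with
\begin{equation*}
\int_{\mathcal F\cap\{y\le Y\}}\left(\bar v\,\Delta v+\abs{\nabla v}^2\right)d\mu=\int_0^1(\bar v\,\partial_yv)(x+iY)\,dx=O_s(Y^{1-2\sigma}).
\end{equation*}
Letting $Y\to\infty$ we see that $\langle\Delta v,v\rangle$ is real. Thus $\langle(\Delta+s(1-s))v,v\rangle$ has imaginary part $(1-2\sigma)t\norm v^2$, and the Cauchy--Schwarz inequality yields
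\begin{equation}\label{green}
(2\sigma-1)\abs t\norm v\le\norm{(\Delta+s(1-s))v}\le2\abs s\norm{E_{yh'}(\cdot,s)}+\norm{E_{y^2h''}(\cdot,s)}.
\end{equation}
Now take $s=s(t)$ and divide by $\abs t$. As $yh'$ and $y^2h''$ have compact support, \eqref{diagonalnorm} applies to both norms on the right. We obtain
\begin{equation*}
(\sigma_\infty-1/2)^2\limsup_{\abs t\to\infty}\norm v^2\le\int_0^\infty h'(y)^2y^{2\sigma_\infty}dy=\e^{2\sigma_\infty-1}\int_1^2\chi'(y)^2y^{2\sigma_\infty}dy.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{away}]
By linearity we may assume $0\le f\le1$. Let $h(y)=\chi(y/\e)$. Lemma \ref{tail}, formula \eqref{diagonal} and the triangle inequality in $L^2(f\,d\mu)$ give
\begin{equation*}
\limsup_{\abs t\to\infty}\abs{\Bigl(\int_Xf\abs{E(z,s(t))}^2d\mu\Bigr)^{1/2}-\Bigl(\int_XfE_{h^2}(z,2\sigma_\infty)\,d\mu\Bigr)^{1/2}}\le C\e^{\sigma_\infty-1/2}.
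\end{equation*}
Let $\e\to0$. Since $2\sigma_\infty>1$, the series for $E(z,2\sigma_\infty)$ converges, and the second integral tends to $\int_XfE(z,2\sigma_\infty)\,d\mu$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scattering}]
As observed in \cite{prr}, the functional equation \eqref{functional} gives $u_{\rho_n}(z)=E(z,1-\rho_n)$. The zeros are distinct, so $\abs{\Im(\rho_n)}\to\infty$. Moreover $\Re(1-\rho_n)\to1-\g_\infty/2>1/2$. We apply Theorem \ref{away} with $f=1_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normalized}]
Apply Theorem \ref{away} with $f=1_A/E(\cdot,2\sigma_\infty)$.
\end{proof}

\subsection{The critical line}\label{critical}

It remains to prove Theorem \ref{near}. None of the proofs above depends on this section. From now on $t$ is large and positive, and
\begin{equation*}
s=1/2+it,\qquad T=\log t.
\end{equation*}
We write $F_n(y)$ for the $n$th Fourier coefficient in $x$ of a function $F$ on $X$. Those of $E(z,s)$ are $a_0(y,s)=y^s+\phi(s)y^{1-s}$ and
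\begin{equation}\label{coefficients}
a_n(y,s)=\frac{2\sqrt y}{\xi(2s)}K_{s-1/2}(2\pi\abs ny)\sum_{ab=\abs n}(a/b)^{s-1/2},\qquad n\ne0,
\end{equation}
see \cite[Chapter 3]{iwaniec}. On the critical line $\abs{\phi(s)}=1$ and $\overline{E(z,s)}=E(z,s)/\phi(s)$.

By \cite[Theorems 3.11 and 5.17]{titchmarsh} there is $c>0$ such that
\begin{equation}\label{zeta}
\frac1{\zeta(\sigma+it)},\ \frac{\zeta'}{\zeta}(\sigma+it)\ll\frac{\log t}{\log\log t}\qquad\text{for }\sigma\ge1-c\,\frac{\log\log t}{\log t}.
\end{equation}
Let $w$ range over a bounded subset of $\mathbb C$. By \eqref{zeta} the points $s+w/T$ are not poles of the Eisenstein series, and with Stirling's formula we get $(\phi'/\phi)(s+w/T)\sim-2T$. After integration,
\begin{equation}\label{phase}
\frac{\phi(s+w/T)}{\phi(s)}\to e^{-2w}\qquad\text{uniformly for bounded }w.
\end{equation}

\begin{lem}\label{stability}
Let $\Omega\subset X$ be compact. For $\abs w\le1/2$,
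\begin{equation*}
\norm{E(\cdot,s)}_{L^2(\Omega)}\ll\sqrt T,\qquad\norm{E(\cdot,s+w/T)-E(\cdot,s)}_{L^2(\Omega)}\ll\abs w\sqrt T.
\end{equation*}
\end{lem}

\begin{proof}
Fix $Y>1$ such that $\Omega$ lies below height $Y$ in $\mathcal F$. Let $E^Y$ be the Eisenstein series with its constant term removed above that height. The Maa{\ss}--Selberg relation \cite[Proposition 6.8]{iwaniec} says that, at regular points $s_1,s_2$ where the denominators do not vanish, $\langle E^Y(\cdot,s_1),E^Y(\cdot,s_2)\rangle$ equals
\begin{equation*}
\frac{Y^{s_1+\bar s_2-1}-\phi(s_1)\overline{\phi(s_2)}Y^{1-s_1-\bar s_2}}{s_1+\bar s_2-1}+\frac{\overline{\phi(s_2)}Y^{s_1-\bar s_2}-\phi(s_1)Y^{\bar s_2-s_1}}{s_1-\bar s_2}.
\end{equation*}
Take $s_j=s+w_j/T$ with $\abs{w_1}=2$ and $\abs{w_2}\le1$. The numerators are bounded by \eqref{phase}, so the inner product is $O(T)$. It is holomorphic in $w_1$, so by the maximum principle the bound also holds at $w_1=w_2$. Thus the holomorphic $L^2(\Omega)$-valued function $w\mapsto E(\cdot,s+w/T)$ is $O(\sqrt T)$ on the unit disc. Cauchy's estimate for its derivative gives the second bound.
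\end{proof}

\begin{lem}\label{horocycle}
Let $f\in C_c^\infty(X)$, $F=f\,\overline{E(\cdot,s)}$ and $0<\eta<1$. Uniformly for $y\ge1/t$,
\begin{equation*}
F_0(y)=f_0(y)\,\overline{a_0(y,s)}+O_{f,\eta}(t^{-1/2+\eta}).
\end{equation*}
\end{lem}

\begin{proof}
In the Mellin integral
\begin{equation*}
K_{it}(x)=\frac1{8\pi i}\int_{\Re(w)=1}\G\Bigl(\frac{w+it}2\Bigr)\G\Bigl(\frac{w-it}2\Bigr)\Bigl(\frac x2\Bigr)^{-w}dw
\end{equation*}
we shift the contour to $\Re(w)=-1$, crossing the poles $w=\pm it$. Stirling's formula gives, for all $x>0$,
\begin{equation*}
e^{\pi t/2}K_{it}(x)\ll t^{-1/2}+x\int_\R\frac{dr}{(1+\abs{r+t})(1+\abs{r-t})}\ll t^{-1/2}(1+x).
\end{equation*}
By \eqref{zeta} we have $1/\xi(2s)\ll Te^{\pi t/2}$. For $y\ge1/t$ the number of divisors of $n$ is $\ll\abs n^{\eta/2}\le t^{\eta/2}(1+\abs ny)$. So \eqref{coefficients} gives
\begin{equation*}
a_n(y,s)\ll t^{-1/2+\eta}\sqrt y\,(1+\abs ny)^2,\qquad n\ne0.
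\end{equation*}
The function $y^3\partial_x^3f$ is a third derivative of $f$ along unit speed horocycles, so it is bounded on $\HH$. By Parseval's identity $\sum_n\abs{f_n(y)}^2(1+\abs ny)^6\ll1$. Finally $F_0=\sum_nf_n\overline{a_n}$, and by the Cauchy--Schwarz inequality
\begin{equation*}
\Bigl\lvert\sum_{n\ne0}f_n(y)\overline{a_n(y,s)}\Bigr\rvert^2\ll t^{-1+2\eta}\sum_{n\ge1}\frac y{(1+ny)^2}\le t^{-1+2\eta}.\qedhere
\end{equation*}
\end{proof}

We shall see that the heights $1/t<y<1$ covered by Lemma \ref{horocycle} account for half of the mass. The functional equation supplies the other half.

\begin{proof}[Proof of Theorem \ref{near}]
For $F\in C_c^\infty(X)$ let
\begin{equation*}
m_F=\frac3\pi\int_XF\,d\mu,\qquad R_F(r)=\int_XF(z)E(z,1/2+ir)\,d\mu(z).
\end{equation*}
By the spectral theorem \cite[Theorem 7.3]{iwaniec}, $F$ is the sum of $m_F$, a cuspidal function and $\frac1{4\pi}\int_\R R_F(-r)E(z,1/2+ir)\,dr$, and
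\begin{equation}\label{bessel}
\int_\R\abs{R_F(r)}^2dr\le4\pi\norm F^2.
\end{equation}
Applied to $\Delta F$ as well, this shows that $R_F$ is integrable. Taking constant terms and using \eqref{functional} we get the Rankin--Selberg formula, cf.\ \cite{zagier},
\begin{equation}\label{inversion}
F_0(y)-m_F=\frac1{2\pi}\int_\R R_F(r)\,y^{1/2-ir}dr.
\end{equation}

Fix a real $f\in C_c^\infty(X)$. By \eqref{inversion}, $f_0(y)\to m_f$ as $y\to0$. With $F=f\,\overline{E(\cdot,s)}$ we define
\begin{equation*}
g_t(u)=\frac1TR_F(t+u/T),\qquad G_t(\tau)=\frac1{2\pi}\int_\R g_t(u)e^{iu\tau}du.
\end{equation*}
We claim that $g_t(0)=T^{-1}\int_Xf\abs{E(z,s)}^2d\mu$ tends to $2m_f$. By \eqref{bessel} and Lemma \ref{stability} the functions $g_t$ are bounded in $L^2(\R)$. Let $g$ be any weak limit of them along a sequence $t\to\infty$, and let $G\in L^2(\R)$ be the corresponding weak limit of $G_t$.

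We first find $G$ for $\tau<1$. With $y=t^{-\tau}$, formula \eqref{inversion} reads $G_t(\tau)=y^{s-1}(F_0(y)-m_F)$. Using \eqref{eigen}, moving $\Delta$ onto $f$ and applying Lemma \ref{stability}, we get $m_F\ll t^{-2}\sqrt T$. Hence Lemma \ref{horocycle} gives
\begin{equation*}
G_t(\tau)=f_0(t^{-\tau})\bigl(1+\overline{\phi(s)}\,e^{-2itT\tau}\bigr)+O_{f,\eta}(t^{(\tau-1)/2+\eta}),\qquad\tau\le1.
\end{equation*}
On a compact subset of $(-\infty,1)$ the error tends to zero if $\eta$ is small. The factor $f_0(t^{-\tau})$ converges boundedly to $0$ for $\tau<0$ and to $m_f$ for $\tau>0$. The oscillating term then tends weakly to zero by the Riemann--Lebesgue lemma. So $G=0$ on $(-\infty,0)$ and $G=m_f$ on $(0,1)$.

Next, as $f$ is real and $\overline E=E/\phi$ on the critical line,
\begin{equation*}
\phi(s)\,g_t(u)=\frac1T\int_Xf(z)E(z,s)E(z,s+iu/T)\,d\mu(z)=\phi(s+iu/T)\,\overline{g_t(u)}.
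\end{equation*}
By \eqref{phase} this becomes $g(u)=e^{-2iu}\overline{g(u)}$ in the limit, that is, $G(\tau)=\overline{G(2-\tau)}$. Since $G$ is an $L^2$ function, the point $\tau=1$ is immaterial, and $G=m_f1_{(0,2)}$ almost everywhere. The weak limit is thus unique:
\begin{equation*}
g_t(u)\rightharpoonup m_f\int_0^2e^{-iu\tau}d\tau\qquad\text{in }L^2(\R).
\end{equation*}
By Lemma \ref{stability}, $g_t(0)=\frac1{2\delta}\int_{-\delta}^\delta g_t(u)\,du+O(\delta)$ for $0<\delta\le1/2$. Letting $t\to\infty$ and then $\delta\to0$ proves the claim.

Finally $s(t)=s+w/T$ with $w=(\sigma_t-1/2)T\to0$. By Lemma \ref{stability} again,
\begin{equation*}
\frac1T\int_Xf(z)\abs{E(z,s(t))}^2d\mu(z)=g_t(0)+O(\abs w)\to\frac6\pi\int_Xf\,d\mu.
\end{equation*}
If $A$ is compact and Jordan measurable, there are $f^\pm\in C_c^\infty(X)$ with $f^-\le1_A\le f^+$ and $\int_X(f^+-f^-)\,d\mu$ arbitrarily small. The theorem follows.
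\end{proof}

\end{document}
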